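# A short proof of Ito's deformation theorem for prismatic $G$-displays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ito proved that a $G$-$\mu$-display over a perfect field, with $\mu$ 1-bounded, has a universal prismatic deformation. He also proved that it classifies deformations over truncated Breuil–Kisin and perfectoid prisms. We give a short proof in the same generality, based on Schlessinger's fibre-product argument applied to prisms. The required descent theorem for Breuil–Kisin prisms is proved as well.

## 1. The theorem

Let $E/\mathbb Q_p$ be a finite extension with uniformizer $\pi$ and residue field $\mathbb F_q$. Let $k\supset\mathbb F_q$ be a perfect field, and put $\mathcal O=W(k)\otimes_{W(\mathbb F_q)}\mathcal O_E$. A *prism* means a bounded $\mathcal O_E$-prism over $\mathcal O$ [I1, §2], with Frobenius $\phi(x)=x^q+\pi\delta(x)$.

Let $G$ be a smooth affine group scheme over $\mathcal O_E$. Let $\mu\colon\mathbb G_m\to G_{\mathcal O}$ be *1-bounded*: the weights of $\operatorname{Ad}\mu$ on $\mathfrak g=\operatorname{Lie}G_{\mathcal O}$ are $\ge-1$. Let $P\subset G_{\mathcal O}$ be the smooth closed subgroup on which $\lim_{\lambda\to0}\mu(\lambda)g\mu(\lambda)^{-1}$ exists. Put
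$$\mathfrak p=\operatorname{Lie}P,\qquad r=\operatorname{rank}\mathfrak g/\mathfrak p,\qquad R_\mu=\mathcal O[[t_1,\dots,t_r]].$$
The ring $R_\mu$ is isomorphic to the ring $R_{G,\mu}$ of [I2].

**Displays.** For a prism $(A,(d))$ put
$$G_\mu(A)=\{g\in G(A):\mu(d)g\mu(d)^{-1}\in G(A)\},\qquad \sigma(g)=\phi\big(\mu(d)g\mu(d)^{-1}\big).$$
This group acts on $G(A)$ by $Y\cdot g=g^{-1}Y\sigma(g)$. A *display* over $A$ is a $G_\mu$-torsor on the $(\pi,d)$-completely étale site, with an equivariant map to $G$.

A display with trivialized torsor is thus an element $Y\in G(A)$, which we call its *matrix*. If $d=ud'$, the matrix for the generator $d'$ is $Y\phi(\mu(u))$. This rule makes the notion independent of $d$ and extends it to all prisms. A *prismatic display* over an $\mathcal O$-algebra $R$ is a compatible family of displays over all prisms $(A,I)$ equipped with an $\mathcal O$-algebra map $R\to A/I$.

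A *Breuil–Kisin prism* is $\mathfrak S=\mathcal O[[t_1,\dots,t_n]]$, with $\delta(t_i)=0$ and a generator $d\equiv\pi$ modulo $(t)=(t_1,\dots,t_n)$. Let $\mathcal C$ be the category of complete regular local $\mathcal O$-algebras with residue field $k$. Every $R\in\mathcal C$ has the form $\mathfrak S/d$, as one sees by expressing $\pi$ in a regular system of parameters.

Fix a display $Q$ over $(\mathcal O,(\pi))$. A *deformation* of $Q$ over $R\in\mathcal C$ is a prismatic display $\mathfrak Q$ over $R$ whose value at $(\mathcal O,(\pi))$ is identified with $Q$. It is *universal* if every deformation over every $R'\in\mathcal C$ is isomorphic to $h^*\mathfrak Q$ for a unique local $\mathcal O$-algebra map $h\colon R\to R'$.

**Thickenings.** A *thickening* is a prism $(A,(d))$, with a chosen generator $d$ and a nilpotent $\delta$-ideal $N$, such that $(A/N,(d))$ is a prism and $d\equiv\pi \bmod N$. Morphisms respect $d$ and $N$. Define:

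- $D(A)$, the set of isomorphism classes of deformations of the display $Q_{A/N}$ to $A$;
- $H_R(A)$, the set of $\mathcal O$-algebra maps $R\to A/d$ carrying $\mathfrak m_R$ into the image of $N$.

Evaluating a deformation $\mathfrak Q$ over $R$ gives a map, natural in the thickening,
$$\operatorname{ev}_{\mathfrak Q}\colon H_R(A)\to D(A).$$

An ideal $J\subset N$ is *small* if $NJ=0$, $\delta(J)=0$, and $(A/J,(d))$ is a prism. A thickening is *admissible* if $A/N$ is reached from $A$ by finitely many successive quotients by small ideals.

Ito considers two families of thickenings, both admissible (see §2).

- **(BK)** $A=\mathfrak S/(t)^m$ and $N=(t)$, where $\mathfrak S$ is a Breuil–Kisin prism formed over any perfect extension of $k$.
- **(Perfd)** $A=W_{\mathcal O_E}(S^\flat)/[a^\flat]^m$ and $N=([a^\flat])$, where $S$ is a perfectoid $\mathcal O$-algebra and $a=\theta([a^\flat])$ is a nonzerodivisor dividing $\pi$. Here $A/d=S/a^m$.

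We say that $\mathfrak Q$ has property (BK), or (Perfd), if $\operatorname{ev}_{\mathfrak Q}$ is bijective on that family.

**Theorem A.** *There is a deformation $\mathfrak Q^u$ of $Q$ over $R_\mu$ such that:*

1. *$\mathfrak Q^u$ is universal;*
2. *$\operatorname{ev}_{\mathfrak Q^u}$ is bijective on every admissible thickening. In particular, $\mathfrak Q^u$ has properties (BK) and (Perfd).*

Let $\mathfrak t_R=(\mathfrak m_R/(\mathfrak m_R^2,\pi))^\vee$, and let $\mathbf C$ be a completed algebraic closure of $\mathcal O[1/\pi]$.

**Theorem B.** *For a deformation $\mathfrak Q$ over $R\in\mathcal C$, the following are equivalent:*

1. *$\mathfrak Q$ is universal;*
2. *$\mathfrak Q$ has property (BK);*
3. *$\mathfrak Q$ has property (Perfd);*
4. *$\operatorname{ev}_{\mathfrak Q}$ is bijective on $W_{\mathcal O_E}(\mathcal O_{\mathbf C}^\flat)/[\pi^\flat]^2$;*
5. *$\dim R=r+1$, $\dim_k\mathfrak t_R=r$, and $\operatorname{ev}_{\mathfrak Q}$ is surjective on $(\mathcal O[t]/t^2,(\pi))$.*

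### Previous work

These theorems are due to Ito [I2, Theorems 4.1.7 and 4.1.8], who proves A(2) for the two families above. His proof relies on the descent theorem [I1, Theorem 6.1.3].

For $\mathrm{GL}_n$ over $\mathbb Z_p$, universality also follows from Anschütz–Le Bras [AL] and the deformation theory of $p$-divisible groups. Bültel–Pappas [BP] and Hedayatzadeh–Partofard [HP] prove related results under a nilpotence hypothesis. For $E=\mathbb Q_p$, Gardner–Madapusi [GM] develop the deformation theory of $F$-gauges with $G$-structure over all $p$-complete rings, using syntomification and derived algebraic geometry. Ito's is the simplest earlier proof of the full statement that I know.

### What is new

The main difficulty is that a point $R_\mu\to A/d$ need not lift to a $\delta$-map from the Breuil–Kisin prism of $R_\mu$. So there is no evident formula for its value under $\operatorname{ev}$.

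Ito constructs period maps, obtains $\delta$-lifts over perfectoid rings from André's flatness lemma, and proves a linearity property there. He then transfers that property to Breuil–Kisin prisms through maps to valuation rings.

Proposition 5 replaces all of these steps. It uses only the naturality of $\operatorname{ev}$ and a computation on split square-zero extensions, where the $\delta$-lift is obvious. It treats both families at once and uses no perfectoid theory. It also gives A(2) for further prisms, such as the quotient of $\mathfrak S$ by any proper monomial ideal containing a power of $(t)$.

The fibre-product idea is Schlessinger's [Sl, §2]. As in [I2], the universal family is modelled on Faltings [F, §7]. Lemma 4 is a matrix form of Ito's Grothendieck–Messing theorem, and the deduction of Theorem B from Theorem A is essentially his.

Section 4 proves the descent theorem. Its strategy is not new: it follows [AL, §5.2] and [I1, §6], which use the unique lifting principle of Zink and Lau (see [L]). No result of [I2] or [I1, §6] is assumed.

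## 2. Preliminaries

We use the identities
$$\delta(xy)=\delta(x)\phi(y)+x^q\delta(y),\qquad \delta(x+y)=\delta(x)+\delta(y)-\sum_{0<i<q}\tfrac1\pi\tbinom qi x^iy^{q-i}.\tag{1}$$
Besides standard algebraic geometry, we quote the following foundational facts. None involves 1-boundedness.

- **(F1)** ([I1, §2]; for $\mathbb Z_p$, [BS, §§2–3].) The free $\delta$-algebra on $z$ is the polynomial algebra on $z,\delta z,\delta^2z,\dots$. The operator $\delta$ commutes with $\phi$ and extends to $(\pi,I)$-adic completions. For a prism $(A,I)$, the rings $A$ and $A/I$ are $(\pi,I)$-adically complete, and every map of prisms $(A,I)\to(A',I')$ has $I'=IA'$. The ideal $I$ becomes principal on a flat cover, and $\delta(d)$ is a unit for any generator $d$. A $\delta$-$A$-algebra whose underlying module is the completion of a nonzero free module is a prism and a flat cover of $A$.
- **(F2)** ([I1, §4.3].) On the completely étale site of $A$, torsors under $B\mapsto G(B)$ are the same as $G$-torsors over $\operatorname{Spec}A$. The same holds for $G(B/IB)$ and $P(B/IB)$ over $\operatorname{Spec}A/I$.
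- **(F3)** ([I1, §5].) Displays form a stack for the flat topology on prisms.

**Ito's families are admissible.** These rings are quotients of orientable prisms by finitely generated $\delta$-ideals, and $\pi$ is nilpotent modulo $d$. So they are prisms as soon as $d$ is a nonzerodivisor. For (BK), this is seen on the $(t)$-adic graded pieces. For (Perfd), it holds because $d,[a^\flat]^m$ is a regular sequence.

In $A/N$ we have $\pi=dc$ for some $c$. By (1), $\delta(d)\phi(c)+d^q\delta(c)=\delta(\pi)$ is a unit, so $c$ is a unit. We may therefore rescale $d$ so that $d\equiv\pi\bmod N$.

Finally, for $m\ge2$ the ideal $N^{m-1}$ is killed by $N$ and is generated by elements killed by $\delta$. By (1) it is small.

For an ideal $J\subset A$, write $G(J)=\ker(G(A)\to G(A/J))$ and $G_\mu(J)=G_\mu(A)\cap G(J)$. If $d$ is a nonzerodivisor on $A/J$, then
$$J\cap dA=dJ,\qquad \sigma(G_\mu(J))\subset\phi(G(J)).\tag{2}$$
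The inclusion holds because $G(A/J)$ injects into $G((A/J)[1/d])$.

**Lemma 1.** *Let $(A,(d))$ be a prism.*

*(a) For every ideal $J$, we have $\mu(d)G(dJ)\mu(d)^{-1}\subset G(J)$.*

*(b) $G_\mu(A)$ is the preimage of $P(A/d)$ in $G(A)$.*

*Proof.* Say that $f\in\mathcal O[G]$ has weight $j$ if $f(\mu(\lambda)g\mu(\lambda)^{-1})=\lambda^jf(g)$. Let $\mathfrak e\subset\mathcal O[G]$ be the augmentation ideal. By 1-boundedness, $\mathfrak e^m/\mathfrak e^{m+1}$ has weights $\ge-m$. So a function of weight $j<0$ lies in $\mathfrak e^{-j}$. Hence $d^jf(g)\in J$ for every $f\in\mathfrak e$ of weight $j\in\mathbb Z$ and every $g\in G(dJ)$. This proves (a).

The subgroup $P$ is cut out by the functions of negative weight. So $G_\mu(A)$ contains $P(A)$ and maps into $P(A/d)$. It contains $G(dA)$ by (a). Since $P(A)\to P(A/d)$ is surjective by smoothness, (b) follows. ∎

By (b) and (F2), a $G_\mu$-torsor $\mathcal T$ gives a $G$-torsor $\mathcal G$ over $A$ with a $P$-reduction $\mathcal F$ over $A/d$, and
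$$\mathcal T(A)=\mathcal G(A)\times_{\mathcal G(A/d)}\mathcal F(A/d).\tag{3}$$

**Lemma 2.** *Let $A\to A/J$ be a surjection of orientable prisms. Suppose that $J$ is nilpotent, or that $A$ is complete noetherian local. Then $\mathcal T(A)\to\mathcal T(A/J)$ is surjective.*

*Proof.* Use (3). Lift the given point of $\mathcal F$ to $A/d$. This lift and the given point of $\mathcal G(A/J)$ glue to a point of $\mathcal G(A/(J\cap dA))$. Lift that point to $A$. Both lifts exist by Hensel's lemma. ∎

The next statement is [I1, Theorem 6.1.3]. We prove it in §4, independently of §3.

**Proposition 3.** *For a Breuil–Kisin prism $(\mathfrak S,(d))$, evaluation at $\mathfrak S$ is an equivalence from prismatic displays over $\mathfrak S/d$ to displays over $\mathfrak S$.*

## 3. The deformation argument

### 3.1. The family

Let $\mathfrak S_\mu=\mathcal O[[t_0,\dots,t_r]]$ with $d=\pi-t_0$, so that $\mathfrak S_\mu/d=R_\mu$.

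Suppose first that $Q$ has a matrix $X\in G(\mathcal O)$, as it does if $k$ is algebraically closed. Choose $\xi_1,\dots,\xi_r\in\mathfrak g$ lifting a basis of $\mathfrak g/\mathfrak p$. Choose any $X^u\in G(\mathfrak S_\mu)$ with
$$X^u\equiv\Big(1+\sum_{i=1}^r t_i\xi_i\Big)X\quad\bmod\ (t_0)+(t_1,\dots,t_r)^2.\tag{4}$$
This is the matrix of a deformation of $Q$ over $\mathfrak S_\mu$.

In general we make the same choices Galois-equivariantly. Let $(\mathcal G,\mathcal F)$ be attached to $Q$. Then $\mathcal F$ is a $k$-point of the smooth algebraic space $\mathcal G/P$, so it lifts to a $P$-reduction over $\mathcal O$. Choose a point of this reduction over a finite unramified Galois extension $\mathcal O'/\mathcal O$. A prime will denote base change to $\mathcal O'$.

By (3), this point gives a matrix $X\in G(\mathcal O')$ for $Q'$ and a Galois cocycle $c_s\in P(\mathcal O')$. Since $P(\mathcal O')\subset G_\mu(\mathfrak S'_\mu)$, the rule
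$$s*Y=c_s\,s(Y)\,\sigma(c_s)^{-1}$$
is a Galois descent datum on the scheme $G_{\mathfrak S'_\mu}$. Its invariant points are therefore the points of a smooth affine $\mathfrak S_\mu$-scheme. A display with an invariant matrix descends by means of the $c_s$, and $X$ descends in this way to $Q$.

The vectors fixed by all the maps $\xi\mapsto\operatorname{Ad}(c_s)s(\xi)$ span $\mathfrak g'$. Choose among them $\xi_1,\dots,\xi_r$ lifting a basis of $\mathfrak g'/\mathfrak p'$. The right side of (4) is then invariant. By Hensel's lemma it lifts to an invariant $X^u\in G(\mathfrak S'_\mu)$.

In either case we obtain a deformation of $Q$ over $\mathfrak S_\mu$. Let $\mathfrak Q^u$ be the corresponding deformation over $R_\mu$, given by Proposition 3. Write $H=H_{R_\mu}$ and $\operatorname{ev}=\operatorname{ev}_{\mathfrak Q^u}$.

### 3.2. Two torsors

In §§3.2 and 3.3, thickenings are over $\mathcal O'$. Let $J$ be a small ideal in a thickening $(A,N)$, with $A/J$ admissible. Put $T(J)=(J/dJ)^r$, and identify it with $(\mathfrak g/\mathfrak p)\otimes_{\mathcal O}J/dJ$ using the $\xi_i$.

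Taking the images of $t_1,\dots,t_r$ gives $H(A)=(N/dN)^r$. So $H(A)\to H(A/J)$ is a $T(J)$-torsor under addition.

By Lemma 2,
$$D(A)=G(N)X\,/\,G_\mu(N),$$
and the automorphism groups of deformations are the stabilizers for this action. Since $NJ=0$, the group $G(J)=\mathfrak g\otimes J$ is central in $G(N)$. It therefore acts on $D(A)$ by left multiplication. By Lemma 1(b) and (2), we have $G(J)/G_\mu(J)=T(J)$.

**Lemma 4.** *Deformations over $A$ have no nontrivial automorphisms. The action above makes $D(A)\to D(A/J)$ a $T(J)$-torsor, functorially in $(A,J)$.*

*Proof.* By induction, deformations over $A/J$ have no nontrivial automorphisms. We have $\phi(J)=0$, so $\sigma$ is trivial on $G_\mu(J)$ by (2). Thus $hY=Y\cdot h^{-1}$ for $h\in G_\mu(J)$, and the action factors through $T(J)$.

Conversely, suppose that $hY=Y\cdot g$ with $h\in G(J)$ and $g\in G_\mu(N)$. Modulo $J$, the element $g$ is an automorphism, so $g\in G_\mu(J)$. Hence $h=g^{-1}$. This shows that $T(J)$ acts freely. Taking $h=1$ proves the first assertion.

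The map $D(A)\to D(A/J)$ is surjective because $G$ is smooth. The map $G_\mu(N)\to G_\mu(N/J)$ is surjective by Lemma 2. So two classes with the same image have representatives congruent modulo $J$, and these differ by an element of $G(J)$. Functoriality is clear from the definition. ∎

### 3.3. Evaluation is equivariant

**Proposition 5.** *For $x\in H(A)$ and $v\in T(J)$, we have $\operatorname{ev}(x+v)=v\cdot\operatorname{ev}(x)$.*

*Proof.* Form the $\delta$-ring
$$C=A\times_{A/J}A=A\oplus J\varepsilon,$$
where $a+j\varepsilon$ denotes the pair $(a,a+j)$. Since $NJ=0$, the diagonal copy of $N$ is an ideal of $C$, and it is $\delta$-stable. Put
$$C_0=C/N=A/N\oplus J\varepsilon .$$

Both rings are prisms with generator $d$. Indeed, $J=\ker(A\to A/J)$ is derived complete and $d$-torsion-free, and $\pi$ is nilpotent modulo $d$. They are thickenings, with ideals $N\oplus J\varepsilon$ and $J\varepsilon$ respectively. In both, $J\varepsilon$ is small with admissible quotient. The quotient map and the second projection are maps of thickenings
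$$C_0\longleftarrow C\xrightarrow{\ \varepsilon\mapsto1\ }A .$$

The points $x$ and $x+v\varepsilon$ of $H(C)$ agree modulo $J\varepsilon$. By Lemma 4, there is a unique $w\in T(J)$ with
$$\operatorname{ev}(x+v\varepsilon)=(w\varepsilon)\cdot\operatorname{ev}(x)\quad\text{in }D(C).$$
Applying the two maps gives
$$\operatorname{ev}(v\varepsilon)=(w\varepsilon)\cdot\operatorname{ev}(0)\ \text{ in }D(C_0),\qquad \operatorname{ev}(x+v)=w\cdot\operatorname{ev}(x)\ \text{ in }D(A).$$

It remains to show that $w=v$. Lift $v$ to $(j_1,\dots,j_r)\in J^r$. Define $\mathfrak S'_\mu\to C_0$ by $t_0\mapsto0$ and $t_i\mapsto j_i\varepsilon$. This is a map of prisms, since $\delta(j_i\varepsilon)=0$ and $d=\pi$ in $C_0$. It lifts the point $v\varepsilon$, and modulo $J\varepsilon$ it factors through $\mathcal O'$.

By (4), $\operatorname{ev}(v\varepsilon)$ is therefore the class of $(1+\sum j_i\varepsilon\,\xi_i)X$. This class is $(v\varepsilon)\cdot\operatorname{ev}(0)$. The action is free, so $w=v$. ∎

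### 3.4. Proof of Theorem A

*Part (2).* First let $A$ be an admissible thickening over $\mathcal O'$. If $N=0$, both $H(A)$ and $D(A)$ are single points. An equivariant map of torsors over a bijection is a bijection. So $\operatorname{ev}$ is bijective by Proposition 5 and induction.

Now let $A$ be admissible over $\mathcal O$. Then $A'$ is admissible, and $H(A)$ is the set of Galois invariants of $H(A')$. The same holds for $D$ by Galois descent, since deformations over $A'$ have no nontrivial automorphisms. Hence $\operatorname{ev}$ is bijective on $A$.

*Part (1).* Let $R=\mathfrak S/d\in\mathcal C$, and put $\mathfrak S_m=\mathfrak S/(t)^m$, so that $\mathfrak S_m/d=R/\mathfrak m_R^m$. By Proposition 3, deformations over $R$ are the same as deformations over $\mathfrak S$. Write $D(\mathfrak S)$ for their set of isomorphism classes. By part (2), the composite
$$\operatorname{Hom}_{\mathcal C}(R_\mu,R)\to D(\mathfrak S)\to\varprojlim_m D(\mathfrak S_m)$$
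is bijective. It suffices to show that the second map is injective.

Take two deformations with the same image. Their isomorphisms over the $\mathfrak S_m$ are unique, hence compatible. By Lemma 2, both deformations have matrices over $\mathfrak S'$. The isomorphisms then form an element of $\varprojlim G_\mu(\mathfrak S'_m)$, which equals $G_\mu(\mathfrak S')$ by Lemma 1(b). The resulting isomorphism over $\mathfrak S'$ is Galois-equivariant, because it is so modulo every $(t)^m$. It therefore descends to $\mathfrak S$. ∎

### 3.5. Proof of Theorem B

Write $\mathfrak Q\simeq h^*\mathfrak Q^u$ with $h\colon R_\mu\to R$. Condition (1) says that $h$ is an isomorphism, so it implies the other conditions by Theorem A. On admissible thickenings, Theorem A identifies $\operatorname{ev}_{\mathfrak Q}$ with $h^*\colon H_R\to H_{R_\mu}$. Clearly (3) implies (4).

Assume (2). Passing to the limit, $h$ induces a bijection on maps to every object of $\mathcal C$. So $h$ is an isomorphism by Yoneda's lemma.

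Assume (4). Then some map $R\to\mathcal O_{\mathbf C}/\pi^2$ carries $\mathfrak m_R$ into $(\pi)$. Hence $\pi\notin\mathfrak m_R^2$, and $R$ is a power series ring over $\mathcal O$. In coordinates, $h^*$ is an affine map whose linear part is $\mathfrak t_R\to\mathfrak t_{R_\mu}$ tensored with $\pi\mathcal O_{\mathbf C}/\pi^2$. So this tangent map is bijective, and $h$ is an isomorphism.

Assume (5). Then $\mathfrak t_R\to\mathfrak t_{R_\mu}$ is surjective, hence bijective, so $h$ is surjective. Since $R_\mu$ is a domain of the same dimension as $R$, the map $h$ is an isomorphism. ∎

## 4. Proof of Proposition 3

Let $(\mathfrak S,(d))$ be a Breuil–Kisin prism with maximal ideal $\mathfrak m$, and let $R=\mathfrak S/d$. We show that every display over $\mathfrak S$ has a unique descent datum.

We start with a standard explicit form of the prismatic envelope (compare [BS, Proposition 3.13]).

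**Lemma 6.** *Let $(A,(e))$ be a prism over $R$, and let $a_i\in A$ lift the image of $t_i$ in $A/e$. Let $B$ be the $(\pi,e)$-adic completion of*
$$A\{z_1,\dots,z_n\}\big/\big(\delta^j(a_i+ez_i):1\le i\le n,\ j\ge1\big),$$
*where braces denote the free $\delta$-algebra. Then $B$ is a flat cover of $A$. It is the coproduct of $A$ and $\mathfrak S$ among prisms over $R$, with $t_i\mapsto a_i+ez_i$.*

*Proof.* Fix $i$, and put $u_j=\delta^jz_i$ and $x_j=\delta^j(a_i+ez_i)$. By (1) and induction,
$$x_j=\phi^j(e)u_j+y_j\quad\text{with }y_j\in A[u_0,\dots,u_{j-1}].$$
Consequently
$$x_{j+1}\equiv\phi^j(\delta e)\,u_j^q+\delta(y_j)\quad\bmod(\pi,e).$$
By (1), $\delta(y_j)$ has degree at most $1$ in $u_j$ modulo $\pi$. So, modulo $(\pi,e)$ and up to a unit, $x_{j+1}$ is monic of degree $q$ in $u_j$ over $A[u_0,\dots,u_{j-1}]$.

It follows that the finite products $\prod_j u_j^{b_j}x_{j+1}^{m_j}$, with $0\le b_j<q$ and $m_j\ge0$, form a basis of $A\{z_i\}$ modulo $(\pi,e)$. As $A\{z_i\}$ is free, they form a basis modulo every power of $(\pi,e)$. The products with some $m_j>0$ span the ideal of relations. Taking the tensor product over $i$, we see that $B$ is the completion of a nonzero free $A$-module. By (F1), it is a prism and a flat cover of $A$.

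For the universal property, let $(A_1,I_1)$ be a prism over $R$. It suffices to show that maps of prisms $\mathfrak S\to A_1$ over $R$ correspond to tuples in $A_1$ that lift the images of the $t_i$ and are killed by $\delta$.

The map $k[t]\to k[[t]]$ is flat, and its relative Frobenius is bijective because $t_1,\dots,t_n$ is a $p$-basis of both rings. Such a map has zero cotangent complex [Sc, Proposition 5.13]. So its flat lifts $\mathcal O[t]/\pi^m\to\mathfrak S/\pi^m$ are formally étale.

A tuple as above therefore extends uniquely to a ring map $f\colon\mathfrak S\to A_1$ lifting $R\to A_1/I_1$. Consider the two ring maps $(f,\delta f)$ and $(f,f\delta)$ from $\mathfrak S$ to the ramified Witt vectors $W_2(A_1/(\pi,I_1)^m)$. They agree on $\mathcal O[t]$ and modulo a nilpotent ideal, so they are equal. Thus $f$ commutes with $\delta$. ∎

From now on, $B$ is a coproduct of finitely many copies of $\mathfrak S$, viewed as an $\mathfrak S$-algebra through the first copy. Put $\mathfrak a=(\pi,d)\subset\mathfrak S$.

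By Lemma 6, $B$ is topologically generated as a $\delta$-algebra by finitely many elements $z_\alpha$. They satisfy $\delta(t_\alpha+dz_\alpha)=0$, where each $t_\alpha$ is one of $t_1,\dots,t_n$. Let $K$ be the kernel of the diagonal map $B\to\mathfrak S$. Then $B=\mathfrak S\oplus K$, the module $K$ is $\mathfrak a$-adically complete, and the ideal generated by all the $\delta^jz_\alpha$ is dense in $K$.

**Lemma 7.** *We have $\phi(K)\subset dK$. The map $\psi=\phi/d\colon K\to K$ satisfies*
$$\psi(K)\subset\sum_\alpha Bz_\alpha+\mathfrak aK,\qquad\psi(Bz_\alpha)\subset\mathfrak mz_\alpha+\mathfrak aK .$$

*Proof.* Fix $z=z_\alpha$ and $t=t_\alpha$. Let $Z_j=(z,\delta z,\dots,\delta^jz)\subset B$, so that $\delta(Z_j)\subset Z_{j+1}$. Expanding $\delta(t+dz)=0$ gives
$$\delta(d)\phi(z)=-d^q\delta(z)+\sum_{0<i<q}\tfrac1\pi\tbinom qi t^{q-i}(dz)^i .$$
Since $\delta(d)$ is a unit of $\mathfrak S$, it follows that
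$$\phi(z)\in d(\mathfrak mz+dZ_1).\tag{5}$$

We claim that $\phi(Z_j)\subset d(Z_0+dZ_{j+1})$ for all $j$. The case $j=0$ follows from (5). Assume the claim for $j$, and write $\phi(\delta^jz)=dw$ with $w\in Z_0+dZ_{j+1}$. Then
$$y:=\phi(\delta^{j+1}z)=\delta(dw)=\delta(d)\phi(w)+d^q\delta(w).$$
Here $\delta(w)\in Z_{j+2}$. Also $w\in Z_j+d\,\delta^{j+1}(z)B$, so $\phi(w)\in\phi(Z_j)B+\phi(d)yB$. Hence, for some $b\in B$,
$$(1-\phi(d)b)\,y\in d(Z_0+dZ_{j+2}).$$
The factor $1-\phi(d)b$ is a unit because $\phi(d)\in\mathfrak a$. This proves the claim.

Every element of $K$ is a convergent sum $\sum_{l,m\ge0}\pi^ld^mx_{lm}$, with each $x_{lm}$ in the ideal generated by the $\delta^jz_\alpha$. The claim therefore gives $\phi(K)\subset dK$ and the first inclusion. The second follows from (5), since $\psi(bz)=\phi(b)\psi(z)$ and $\phi(B)\subset\mathfrak S+dK$. ∎

**Lemma 8.** *Let $Y\in G(\mathfrak S)$, and put $\vartheta(g)=Y\sigma(g)Y^{-1}$. Then $g\mapsto g^{-1}\vartheta(g)$ is a bijection from $G(dK)$ to itself.*

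*Proof.* The group $G(dK)$ is complete and separated for the filtration by the normal subgroups $\Gamma_m=G(d\mathfrak a^mK)$. By Lemmas 1(a) and 7, the homomorphism $\vartheta$ preserves each $\Gamma_m$. By successive approximation, it suffices to show that $1-\vartheta$ is bijective on each quotient $\Gamma_m/\Gamma_{m+1}$.

Put $V=\mathfrak a^mK/\mathfrak a^{m+1}K$. Choose homogeneous functions $f_1,\dots,f_\ell\in\mathfrak e$, of weights $j_i\ge-1$, lifting a basis of $\mathfrak e/\mathfrak e^2$. Since $G$ is smooth and $(d\mathfrak a^mK)^2\subset d\mathfrak a^{m+1}K$, the coordinates $f_i(g)/d$ identify $\Gamma_m/\Gamma_{m+1}$ with $V^\ell$.

The Frobenius twists $f_i^\phi$ also lift a basis of $\mathfrak e/\mathfrak e^2$, and
$$f_i^\phi(\sigma(g))/d=\phi(d)^{j_i+1}\,\psi\big(f_i(g)/d\big).$$
Conjugation by $Y$ acts through $\operatorname{Ad}(Y)$. So $\vartheta$ acts on $V^\ell$ as $M\psi$, for a matrix $M$ with entries in $\mathfrak S$.

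Let $V_0\subset V$ be the image of $\sum_\alpha\mathfrak a^mz_\alpha$. It is a finite $\mathfrak S$-module, hence $\mathfrak m$-adically complete. By Lemma 7,
$$\psi^2(V)\subset V_0,\qquad\psi(\mathfrak m^iV_0)\subset\mathfrak m^{i+1}V_0\quad(i\ge0).$$
Thus $M\psi$ is nilpotent on $(V/V_0)^\ell$ and topologically nilpotent on $V_0^\ell$. So $1-M\psi$ is bijective on both, and hence on $V^\ell$. ∎

*Proof of Proposition 3.* Let $\mathcal D$ be a display over $\mathfrak S$, and let $\iota\colon\mathfrak S\to B$ be any of the coprojections. We claim that exactly one isomorphism $\iota^*\mathcal D\to\mathcal D_B$ reduces to the identity modulo $K$.

By Lemma 2, $\mathcal D$ has a matrix after a finite unramified Galois extension of $\mathcal O$. The formation of $B$ commutes with such an extension, and a unique isomorphism descends. So we may assume that $\mathcal D$ has a matrix $Y\in G(\mathfrak S)$.

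Write $\iota(d)=ud$ with $u\in1+K$. The matrix of $\iota^*\mathcal D$ for the generator $d$ is $Y_1=\iota(Y)\phi(\mu(u))$. The map $\iota$ agrees with the first coprojection modulo $dB\cap K=dK$. Also $\phi(\mu(u))\in G(dK)$ by Lemma 7. Hence $Y_1Y^{-1}\in G(dK)$.

The isomorphisms in question are the elements $g\in G_\mu(K)$ with $g^{-1}Y\sigma(g)=Y_1$, that is,
$$g^{-1}\vartheta(g)=Y_1Y^{-1}.$$
By (2) and Lemma 7, $\sigma(g)\in G(dK)$, so every solution lies in $G(dK)$. Conversely, $G(dK)\subset G_\mu(K)$ by Lemma 1. The claim now follows from Lemma 8.

By Lemma 6 and (F1), every prism over $R$ receives a map from $\mathfrak S$ after a flat cover. By (F3), a prismatic display over $R$ is therefore the same as a display over $\mathfrak S$ with a descent datum over the double coproduct.

Every descent datum reduces to the identity on the diagonal, so it must be the isomorphism of the claim. That isomorphism satisfies the cocycle condition, by uniqueness over the triple coproduct. It commutes with every isomorphism of displays over $\mathfrak S$, by uniqueness over the double coproduct. Hence evaluation at $\mathfrak S$ is an equivalence. ∎
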